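\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Decomposing Groups with Finitely $\mathcal{F}$-amenable Actions]
{Growing Balls and the Decomposition of Groups with Finitely $\mathcal{F}$-amenable Actions}
\author{Claude}
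\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicas and Rosenthal showed that an $N$-$\mathcal{F}$-amenable action of a countable group $G$ on a compact metrizable space makes $G$ $N$-decomposable over every collection of metric families that contains the members of $\mathcal{F}$ and has three permanence properties. They also showed that $G$ has asymptotic dimension at most $N+k$ when the members of $\mathcal{F}$ have asymptotic dimension at most $k$.
We give a short, self-contained proof of both statements by counting the values that a function takes on concentric balls.
The proof needs neither the metrizability of the space nor Finite Union Permanence.
\end{abstract}

\maketitle

\section{Introduction}

Several proofs of the {\it Farrell-Jones Conjecture} for a group $G$, beginning with the one for hyperbolic groups in \cite{BLR08}, rest on equivariant covers of $G\times X$, with $X$ compact, that are wide in the direction of $G$.
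Bartels \cite{Bartels17} calls the action on $X$ {\it $N$-$\cF$-amenable} when there are arbitrarily wide covers of dimension at most $N$ whose members have stabilizers in the family $\cF$ (see Definition~\ref{def:amenable}).

Such an action constrains the coarse geometry of $G$.
Willett and Yu noticed that it gives $\asdim(G)+1\leq (N+1)(k+1)$ if the groups in $\cF$ have asymptotic dimension at most $k$ (see \cite[Section 1.3]{Sawicki}).
Nicas and Rosenthal made this bound additive and extended it to other coarse properties \cite[Theorems 4.4 and 4.5]{NR}.
The purpose of this paper is to give a simpler proof of their two theorems, in the following form.
Countable groups carry an arbitrary proper left invariant metric, and compact spaces are non-empty.

\begin{thm}[Theorem~\ref{thm:main-asdim}]
Suppose that a countable group $G$ acts $N$-$\cF$-amenably on a compact space and that all members of $\cF$ have asymptotic dimension at most $k$. Then $\asdim(G)\leq N+k$.
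\end{thm}

\begin{thm}[Theorem~\ref{thm:main}]
Suppose that a countable group $G$ acts $N$-$\cF$-amenably on a compact space and that all members of $\cF$ lie in a collection $\fC$ of metric families with Coarse Permanence and Finite Amalgamation Permanence.
Then $G$ is $N$-decomposable over $\fC$. In particular, $G$ lies in $\fC$ whenever $\fC$ is stable under weak decomposition.
\end{thm}

In \cite{NR} it is also assumed that the space is metrizable and that $\fC$ has Finite Union Permanence.
The proof there, the only earlier one known to us, starts from an invariant metric on $G\times X$ constructed in \cite{BLR08} and estimates a partition of unity to map $X$ almost equivariantly to a nerve.
Dowker's theory of metric complexes moves the image into a finite subcomplex, and a characterization of decomposability by Lipschitz maps leads back to covers.
The bound $N+k$ uses in addition the finite union theorem for asymptotic dimension and two inductive constructions of Ostrand type.

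None of these tools is needed here.
Directly from the cover, we define a function on $G$ that has at most $N+1$ values on each ball of a given large radius and whose fibers lie near cosets of members of $\cF$.
As a ball grows to that radius, the set of values seen on it increases at most $N$ times, so among $N+1$ steps there is one at which it does not change.
Sorting the points of $G$ according to such a step gives the decomposition.
If we simultaneously watch a coloring with $k+1$ colors, then among $N+k+1$ steps there is one at which neither set of values changes. This leads to the bound $N+k$.

The ingredients have precedents.
Conley, Jackson, Marks, Seward and Tucker-Drob compare the equivalence classes met by successive balls in order to reconcile two definitions of Borel asymptotic dimension \cite[Section 3]{CJMST}, and Lemma~\ref{lem:balls} is their device.
Finding an index that is good for two covers at once is the Kolmogorov trick, used by Brodskiy, Dydak, Levin and Mitra \cite{BDLM} and then in \cite{NR}.
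The increasing scales in the proof of Theorem~\ref{thm:additive} come from \cite[Lemma 3.5 and Corollary 3.6]{BDLM}.
Fixing a point of $X$, and using compactness to reduce to finitely many stabilizers, are ideas already present in \cite{NR}.
What we add is that comparing balls does the work of both the nerve and the Ostrand constructions, and that each fiber lies near a single coset, so that finite unions of cosets never arise.
The proofs of the two theorems rely on no outside results.

\section{Decompositions of Metric Families}\label{sec:families}

This section fixes the terminology, most of which is due to Guentner, Tessera and Yu \cite{GTY}, and proves the counting lemma. From the lemma we deduce that asymptotic dimension is subadditive under decomposition (Theorem~\ref{thm:additive}).

We write $B(y,r)$ for a closed ball.
Two subsets of a metric space are {\it $r$-disjoint} if every point of one is at distance greater than $r$ from every point of the other.
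An {\it $r$-chain} is a finite sequence of points in which consecutive terms are at distance at most $r$.
The {\it $r$-components} of a subset are its classes under the relation of being joined by an $r$-chain in that subset. They are pairwise $r$-disjoint.

A set of metric spaces is called a {\it metric family}, and a single space $Y$ is identified with the family $\{Y\}$. A family is {\it bounded} if the diameters of its members have a common finite bound.

\begin{definition}
Let $\fC$ be a collection of metric families.
We call a family $\cY$ {\it $n$-decomposable over $\fC$} if for each $r>0$ there is a $\cP\in\fC$ such that every $Y\in\cY$ is the union of $n+1$ sets, each of which is a union of pairwise $r$-disjoint members of $\cP$.
If $\fC$ contains every family that is $n$-decomposable over $\fC$ for some $n$, it is {\it stable under weak decomposition}.

We write $\asdim(\cY)\leq k$, or $\cY\in\fA_k$, when $\cY$ is $k$-decomposable over the collection of bounded families.
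\end{definition}

The inequality $\asdim(\cY)\leq k$ is equivalent to the following condition.
\begin{itemize}
\item[($*$)] For each $s>0$ there is a $D(s)\geq 0$ such that every $Y\in\cY$ has a coloring $Y\to\{0,\dots,k\}$ in which the endpoints of any monochromatic $s$-chain are at distance at most $D(s)$.
\end{itemize}
Indeed, given a decomposition, color each point by the first of the $k+1$ sets that contains it. Given a coloring, split the color classes into their $s$-components.

\begin{definition}
A family $\cZ$ {\it coarsely embeds} in a family $\cY$ if there are non-decreasing functions $\delta,\varrho\colon[0,\infty)\to[0,\infty)$ tending to infinity such that each $Z\in\cZ$ has a map $f$ to a member of $\cY$ with
\[
\delta\big(d(z,z')\big)\leq d\big(f(z),f(z')\big)\leq\varrho\big(d(z,z')\big)\qquad\text{for all } z,z'\in Z.
\]
A collection $\fC$ has {\it Coarse Permanence} if it contains every family that coarsely embeds in a family in $\fC$.
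It has {\it Finite Amalgamation Permanence} if $\cY_1\cup\dots\cup\cY_m\in\fC$ whenever $\cY_1,\dots,\cY_m\in\fC$.
\end{definition}

Both properties hold for $\fA_k$ by ($*$). For the first, pull back the colorings at scale $\varrho(s)+1$. For the second, take the largest of the $m$ bounds $D(s)$.

Now fix $r>0$. For any function $\varphi$ from a metric space $Y$ to a set, and any integer $i\geq0$, put
\[
\varphi_i(y)=\varphi\big(B(y,ir)\big)
\qquad\text{and}\qquad
Y_i(\varphi)=\big\{y\in Y \;\big|\; \varphi_i(y)=\varphi_{i+1}(y)\big\}.
\]

\begin{lemma}\label{lem:balls}
With this notation:
\begin{enumerate}
\item[(i)] $\varphi_i$ is constant along every $r$-chain in $Y_i(\varphi)$;
\item[(ii)] if $\varphi$ has at most $n+1$ values on $B(y,Lr)$, where $L$ is a positive integer, then $y$ lies in all but at most $n$ of the sets $Y_0(\varphi),\dots,Y_{L-1}(\varphi)$.
\end{enumerate}
\end{lemma}

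\begin{proof}
If $y,y'\in Y_i(\varphi)$ and $d(y,y')\leq r$, then $\varphi_i(y)\subseteq\varphi_{i+1}(y')=\varphi_i(y')$, and (i) follows by symmetry.
For (ii), the sequence $\varphi_0(y)\subseteq\dots\subseteq\varphi_L(y)$ begins with one element and ends with at most $n+1$, so at most $n$ of its inclusions are strict.
\end{proof}

The next statement is \cite[Theorem 2.19]{NR}, a relative of the Hurewicz-type theorems of \cite{BD,BDLM}. It is needed only for the bound $N+k$.

\begin{theorem}\label{thm:additive}
A metric family $\cY$ that is $n$-decomposable over $\fA_k$ has asymptotic dimension at most $n+k$.
\end{theorem}

\begin{proof}
Given $r>0$, put $L=n+k+1$ and $s_0=2Lr$.
By hypothesis, each $Y\in\cY$ is covered by {\it pieces} of {\it types} $0,\dots,n$ such that distinct pieces of the same type are $s_0$-disjoint, and the family of all pieces of all $Y$ satisfies ($*$) for some function $D$.
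Since ($*$) passes to subsets, we may shrink the pieces so that they partition $Y$.
The type of a point is the type of its piece. Define
\[
s_{a+1}=D(s_a)+2s_a\qquad(0\leq a\leq n).
\]

Fix $Y\in\cY$. Let $\varphi(y)$ be the piece containing $y$, and define $c\colon Y\to\{0,\dots,k\}$ by coloring each piece of type $a$ as in ($*$) at scale $s_a$.
A ball of radius $Lr$ meets at most one piece of each type.
So on such a ball $\varphi$ has at most $n+1$ values, while $c$ has at most $k+1$.
By Lemma~\ref{lem:balls}(ii), the sets
\[
Z_i=Y_i(\varphi)\cap Y_i(c)\qquad(0\leq i\leq n+k)
\]
cover $Y$. It remains to bound the diameters of their $r$-components.

Let $y_0,\dots,y_p$ be an $r$-chain in $Z_i$. Both $c_i$ and $\varphi_i$ are constant along it, by Lemma~\ref{lem:balls}(i).
As $c(y_0)\in c_i(y_0)=c_i(y_t)$, we can choose $z_t\in B(y_t,ir)$ of color $c(y_0)$ for every $t$.
Then $z_0,\dots,z_p$ is a monochromatic $s_0$-chain, since $(2i+1)r\leq s_0$.
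Moreover, $\varphi(z_t)\in\varphi_i(y_t)=\varphi_i(y_0)$, so terms $z_t$ of the same type lie in the same piece.

Keeping the endpoints $z_0$ and $z_p$, delete from this chain all other terms of type $0$, then those of type $1$, and so on.
Suppose that we have an $s_a$-chain just before type $a$ is deleted.
Each maximal run of terms to be deleted is a monochromatic $s_a$-chain in a single piece of type $a$.
The two terms flanking the run are therefore at distance at most $s_a+D(s_a)+s_a$, and the deletion leaves an $s_{a+1}$-chain.
At the end only the endpoints remain, so $d(z_0,z_p)\leq s_{n+1}$.
Hence $d(y_0,y_p)\leq s_{n+1}+s_0$, a bound that does not depend on $Y$.
\end{proof}

\begin{remark}
It matters that a single coloring $c$ serves for all indices $i$.
In the proof of \cite[Theorem 2.19]{NR}, in the arXiv version, each piece $X_{ij}$ of the $i$th set is covered, independently and at one scale, by families $\cU^{ij}_0,\dots,\cU^{ij}_{n+k}$, and only $\cU^{ij}_i$ is kept.
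That step needs a further argument.
For example, if $k\geq1$ and the pieces are uniformly bounded, the conditions imposed there allow $\cU^{ij}_i=\emptyset$ and $\cU^{ij}_\ell=\{X_{ij}\}$ for $\ell\neq i$, in which case nothing is kept.
By the proof above, the statement itself is unaffected.
\end{remark}

\section{Decomposing a Group Along Cosets}\label{sec:groups}

We next turn Lemma~\ref{lem:balls} into a criterion for a group to be decomposable. It plays the part of the results on almost equivariant maps in \cite[Section 3]{NR}, which it implies (Remark~\ref{rem:simplicial}).

\begin{theorem}\label{thm:criterion}
Let $\fC$ have Coarse Permanence and Finite Amalgamation Permanence, and let $G$ be a countable group.
Suppose that for each $R>0$ there are a function $\varphi$ on $G$, subgroups $F_1,\dots,F_m$ lying in $\fC$, and a constant $C$ such that:
\begin{enumerate}
\item[(a)] $\varphi$ has at most $N+1$ values on every ball of radius $R$;
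\item[(b)] every fiber of $\varphi$ lies in the closed $C$-neighborhood of a left coset of one of the $F_j$.
\end{enumerate}
Then $G$ is $N$-decomposable over $\fC$.
\end{theorem}

\begin{proof}
Given $r>0$, take $R=(N+1)r$ and apply Lemma~\ref{lem:balls} to $Y=G$.
By (a), the sets $Y_0(\varphi),\dots,Y_N(\varphi)$ cover $G$. So it suffices to show that the family $\cZ$ of all their $r$-components lies in $\fC$.

Let $Z$ be an $r$-component of $Y_i(\varphi)$, and fix $g\in Z$.
Every $z\in Z$ satisfies $\varphi(g)\in\varphi_i(g)=\varphi_i(z)$, and so is within $Nr$ of the fiber through $g$.
By (b), there are a coset $hF_j$ and a map $f\colon Z\to F_j$ with $d\big(z,hf(z)\big)\leq C+Nr$ for all $z\in Z$. Left invariance gives
\[
\big|\,d\big(f(z),f(z')\big)-d(z,z')\,\big|\leq 2(C+Nr)\qquad\text{for all } z,z'\in Z.
\]
Thus $\cZ$ coarsely embeds in $\{F_1,\dots,F_m\}$, and the two permanence properties give $\cZ\in\fC$.
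\end{proof}

\section{Application to finitely $\cF$-amenable actions}\label{sec:actions}

It remains to extract the function $\varphi$ from an action. Let $\cF$ be a family of subgroups of $G$, let $X$ be a $G$-space, and let $G$ act diagonally on $G\times X$.

\begin{definition}[{\cite[Definition 0.1]{Bartels17}}]\label{def:amenable}
The action on $X$ is {\it $N$-$\cF$-amenable} if for each finite $S\subseteq G$ there is an open cover $\cU$ of $G\times X$ with these properties:
\begin{enumerate}
\item $G$ permutes the members of $\cU$;
\item each non-empty $U\in\cU$ has its stabilizer $\Stab(U)$ in $\cF$ and is disjoint from its other translates;
\item no point lies in more than $N+1$ members of $\cU$;
\item each set $S\times\{x\}$, $x\in X$, is contained in a member of $\cU$.
\end{enumerate}
The action is {\it finitely $\cF$-amenable} if this holds for some $N$.
\end{definition}

\begin{proposition}\label{prop:function}
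Suppose that a countable group $G$ acts $N$-$\cF$-amenably on a compact space $X$.
Then for each $R>0$ there are a function $\varphi$ on $G$, subgroups $F_1,\dots,F_m\in\cF$, and a constant $C$ satisfying {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:criterion}.
\end{proposition}

\begin{proof}
Take the cover $\cU$ for the finite set $S=B(e,R)$.
The sets $\{x \mid S\times\{x\}\subseteq U\}$, $U\in\cU$, cover $X$, and they are open because $S$ is finite.
By compactness, there is a finite set $\cV$ of non-empty members of $\cU$ such that every $S\times\{x\}$ lies in a member of $\cV$.
Fix $x_0\in X$. For each $g\in G$, choose $V_g\in\cV$ containing $S\times\{g^{-1}x_0\}$, and put
\[
\varphi(g)=gV_g\in\cU.
\]
Then $B(g,R)\times\{x_0\}\subseteq\varphi(g)$.
Hence, for any $h\in G$, every value of $\varphi$ on $B(h,R)$ contains the point $(h,x_0)$. This proves (a).

Let $F_1,\dots,F_m$ be the stabilizers of the members of $\cV$.
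Since $\cV$ is finite, there is a $C$ such that any $V,V'\in\cV$ in the same orbit satisfy $V'=tV$ for some $t\in B(e,C)$.
If $\varphi(h)=\varphi(g)$, then $V_h=tV_g$ for such a $t$, and so $htV_g=gV_g$.
Thus $ht\in g\Stab(V_g)$ and $d(h,ht)\leq C$.
The fiber through $g$ therefore lies within $C$ of the coset $g\Stab(V_g)$, which proves (b).
\end{proof}

The two theorems of the introduction now follow.

\begin{theorem}\label{thm:main-asdim}
Suppose that a countable group $G$ acts $N$-$\cF$-amenably on a compact space and that all members of $\cF$ have asymptotic dimension at most $k$. Then $\asdim(G)\leq N+k$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:function} and Theorem~\ref{thm:criterion}, $G$ is $N$-decomposable over $\fA_k$. Apply Theorem~\ref{thm:additive}.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that a countable group $G$ acts $N$-$\cF$-amenably on a compact space and that all members of $\cF$ lie in a collection $\fC$ of metric families with Coarse Permanence and Finite Amalgamation Permanence.
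Then $G$ is $N$-decomposable over $\fC$. In particular, $G$ lies in $\fC$ whenever $\fC$ is stable under weak decomposition.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:function} with Theorem~\ref{thm:criterion}.
\end{proof}

The applications in \cite[Corollary 4.6 and Theorem 4.7]{NR} follow from Theorem~\ref{thm:main} just as they do there. They concern weak finite decomposition complexity, exactness, coarse embeddability into Hilbert space, and relatively hyperbolic groups.
Theorem~\ref{thm:main} also covers collections without Finite Union Permanence, that is, collections not closed under finite unions of subspaces. An example is the collection of families that coarsely embed in $\{\Z\}$, which contains each coordinate axis of $\Z^2$ but not their union.

\begin{remark}\label{rem:simplicial}
The results of \cite[Section 3]{NR} have a different hypothesis: for each $\varepsilon>0$ there are a compact $G$-space $X$, a simplicial $G$-complex $E$ of dimension at most $N$ with vertex stabilizers in $\fC$, and a map $f\colon X\to E$, continuous for the $\ell^1$-metric, such that $\|f(gx)-gf(x)\|_1\leq\varepsilon\, d(e,g)$ for all $g$ and $x$.
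The argument of Proposition~\ref{prop:function} applies to this hypothesis too.

Put $\eta=1/(N+2)$ and $\varepsilon=\eta/R$, and write $f(x)_v$ for the barycentric coordinate at a vertex $v$.
The open sets $\{x\mid f(x)_v>\eta\}$ cover $X$, so those indexed by a finite set $\cV$ of vertices do.
Fix $x_0\in X$, choose $v_g\in\cV$ with $f(g^{-1}x_0)_{v_g}>\eta$, and put $\varphi(g)=gv_g$.
If $d(g,h)\leq R$, then
\[
\big\|gf(g^{-1}x_0)-hf(h^{-1}x_0)\big\|_1\leq\varepsilon\, d(e,g^{-1}h)\leq\eta,
\]
so $\varphi(g)$ lies in the support of $hf(h^{-1}x_0)$, which has at most $N+1$ elements.
This gives (a), and the proof of (b) is unchanged.
Theorems~\ref{thm:criterion} and~\ref{thm:additive} thus also yield \cite[Theorems 3.7, 3.9 and 3.10]{NR}.
\end{remark}

\end{document}
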